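# The structure of symmetric stable self-similar processes with stationary increments

Claude

*Autonomous unpublished manuscript*

**Abstract.** We describe the symmetric $\alpha$-stable $H$-self-similar processes with stationary increments, for all $0<\alpha<2$ and all $H$, without a moving-average assumption. For $H<\max(1,1/\alpha)$ they have a single canonical representation. Every process decomposes uniquely into indecomposable ones. Each of these either belongs to one of five explicit families or is generated by a free action of the affine group. Below the critical exponent every free nonsingular action occurs, and so does every flow without periodic points in the theory of Pipiras and Taqqu. For $\alpha=H=1$ the processes are in bijection with Hochman's fractal distributions. Finally, every process in the class is the scaling limit of a linear process with i.i.d. innovations.

## 1. Introduction

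Fix $0<\alpha<2$ and $H>0$. Let $\mathcal X$ be the class of symmetric $\alpha$-stable (S$\alpha$S) processes $(X(t))_{t\in\mathbb R}$ that are $H$-self-similar and have stationary increments. The Gaussian analogue of $\mathcal X$ contains only multiples of fractional Brownian motion. The problem is to describe $\mathcal X$.

### Previous results

The main tool has been the theory of minimal representations of Hardin [6] and Rosiński [20], applied to $\mathcal X$ in [23]. The most complete results are those of Pipiras and Taqqu [15–19]. They concern *mixed moving averages*
$$X(t)=\int_Z\int_{\mathbb R}\big(K_z(t+u)-K_z(u)\big)\,M(dz,du).$$
For $1<\alpha<2$ they attach a nonsingular flow to such a process and split it into dissipative, fixed, cyclic and conservative nonperiodic parts. They obtain canonical forms in the dissipative, fixed and periodic cases, and examples in the last case. They write that there is no simple canonical representation for conservative flows [17, §2]. Even for periodic flows, [18] leaves open the general uniqueness problem, a canonical form for the cyclic part, and existence when $H\ge1$.

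Beyond mixed moving averages, the literature consists of families of examples, such as those in [3, 4, 8, 22].

Nonzero processes exist only for $H\le H_*:=\max(1,1/\alpha)$. At $H=H_*$ the only one is $tX(1)$ if $\alpha>1$ [24], and Lévy motion if $\alpha<1$ [21]. For $\alpha=H=1$, Cohen and Samorodnitsky [3] call it a long-standing challenge to describe processes other than combinations of these two, and they construct a family of them.

### Notation

Put $\kappa=H-1/\alpha$ and $q=\min(1,\alpha)$. We write $\|\cdot\|$ both for the $L^\alpha$ norm and for the scale of an S$\alpha$S variable, so that $\|\cdot\|^q$ is subadditive.

Let $G$ be the group of maps $g=(b,a):t\mapsto b+at$, $a>0$, under composition. Its right Haar measure is $dg=db\,da/a$. Left multiplication by $(b,a)$ multiplies the measure of a set by $a$.

Let $\Theta$ be the space of finite sums $\theta=\sum c_j\delta_{t_j}$ with $\sum c_j=0$. The group $G$ acts on $\Theta$ by moving the atoms, and $\theta+b$ denotes a translate. For a function or process $F$, put
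$$F(\theta)=\sum c_jF(t_j),\qquad F*g=a^{-H}F\circ g .$$
The law of an S$\alpha$S process with $X(0)=0$ is determined by $N_X(\theta)=\|X(\theta)\|^\alpha$. The process lies in $\mathcal X$ exactly when $N_X(g\theta)=a^{\alpha H}N_X(\theta)$ for all $g$ and $\theta$.

A *representation* of $X$ is a linear map $f:\Theta\to L^\alpha(S,m)$, with $m$ $\sigma$-finite, such that $\|f(\theta)\|^\alpha=N_X(\theta)$. Equivalently, $X$ has the law of $(\int f_t\,dM)_t$, where $f_t=f(\delta_t-\delta_0)$ and $M$ has control measure $m$. Every $X\in\mathcal X$ has one [22, Ch. 13]. It is *minimal* if, off a null set, the vectors $(f_t(s))_{t\in\mathbb Q}$ are nonzero and pairwise non-proportional.

A *system* consists of a standard $\sigma$-finite space $(S,m)$, a Borel right action of $G$, and a Borel map $w:S\times G\to\mathbb R^\times$. We require that $w(s,gh)=w(s,g)w(sg,h)$, and that
$$U_gv(s)=w(s,g)v(sg)$$
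be an isometry of $L^\alpha(m)$. Thus a system is a nonsingular action together with a sign cocycle, and $|w|^\alpha$ is the Radon–Nikodym derivative. A linear map $f:\Theta\to L^\alpha(m)$ is *equivariant* if $f(g\theta)=a^HU_gf(\theta)$. It then represents a process in $\mathcal X$.

As the Hardin–Rosiński theory predicts, every $X\in\mathcal X$ has a minimal equivariant representation, on a system that is unique up to isomorphism. We call this the *canonical system* of $X$ and construct it in §2.

A *moving-average system* is one with $S=Z\times\mathbb R$ and $m=\sigma\otimes du$, on which translations act by $(z,u)\mapsto(z,u+b)$ with $w=1$. The group law then forces
$$(z,u)(b,a)=\Big(\psi_az,\ \frac{u+b}{a}+\tau_a(z)\Big),\qquad w=\epsilon_a(z)\Big(\frac1a\,\frac{d(\sigma\circ\psi_a)}{d\sigma}(z)\Big)^{1/\alpha}.$$
These systems are exactly the triples of Pipiras and Taqqu: a flow $\psi$, a sign cocycle $\epsilon$, and a 1-semi-additive functional $\tau$. The action is free if and only if $\psi$ has no periodic points, where fixed points count as periodic.

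### Results

Let $\varphi=1_{[1/2,1)}$ if $\alpha\le1$, and $\varphi(t)=(1-|2t-1|)_+$ if $\alpha>1$. For $I=[b,b+a)$ put $\varphi_I(t)=\varphi((t-b)/a)$ and $U_I=U_{(b,a)}$.

Let $(\Omega,\mathbb P)$ be the space of random dyadic grids, as in [14]. To sample $\omega$, choose $r\in[1,2)$ with law $dr/(r\log2)$. Then take nested partitions of $\mathbb R$ into intervals of length $r2^n$, $n\in\mathbb Z$, each with uniformly distributed offset. The law $\mathbb P$ is $G$-invariant.

**Theorem 1 (canonical representation).** *Let $H<H_*$. A process belongs to $\mathcal X$ if and only if it has the law of*
$$X(t)=\int_{S\times\Omega}\ \sum_{I\in\omega}|I|^H\big(\varphi_I(t)-\varphi_I(0)\big)\,U_Ik(s)\ M(ds,d\omega),\tag{1}$$
*with control measure $m\otimes\mathbb P$. Here the system and the function $k\in L^\alpha(m)$ are arbitrary. The self-similar mixed moving averages are exactly the processes obtained from moving-average systems.*

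Call $X\ne0$ *indecomposable* if $N_X=N_Y+N_{Y'}$ with $Y,Y'\in\mathcal X$ forces $N_Y$ to be proportional to $N_X$. For a nonconstant measurable function $K$, let $\Gamma_K$ be the group of $g\in G$ such that $K\circ g=cK+d$ a.e. for some constants $c\ne0$ and $d$.

**Theorem 2 (classification and uniqueness).**

*(a) For each $X\in\mathcal X$ there is a unique finite measure $\rho_X$ on the indecomposable laws $Y$ with $\|Y(1)\|=1$ such that $N_X=\int N_Y\,\rho_X(dY)$.*

*(b) $X$ is indecomposable if and only if its canonical system is ergodic. It is then of exactly one of the following types. In types II–IV,*
$$N_X(\theta)=\int_D|(K*g)(\theta)|^\alpha\,dg.\tag{2}$$

- **0.** *$H=1$ and $X(t)=tX(1)$.*
- **I.** *$N_X(\theta)=\int_{\mathbb R}|K(\theta+b)|^\alpha db$, where $K=c_1t_+^\kappa+c_2t_-^\kappa$ if $\kappa\ne0$, and $K=c_1\log|t|+c_21_{t>0}$ if $\kappa=0$.*
- **II.** *$\Gamma_K$ is generated by $(0,\lambda)$ with $\lambda>1$, $K(\lambda t)=\pm\lambda^\kappa K(t)+d$, and $D=\mathbb R\times[1,\lambda)$.*
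- **III.** *$\Gamma_K$ is generated by $(1,1)$, $K(t+1)=\pm K(t)+d$, and $D=[0,1)\times(0,\infty)$.*
- **IV.** *$\Gamma_K$ is trivial and $D=G$.*
- **V.** *The canonical action is free almost everywhere and all its orbits are null.*

*(c) Every nonconstant kernel as in I–IV whose integral is finite at $\theta=\delta_1-\delta_0$ defines an indecomposable process. Two such processes agree in law up to a factor if and only if their kernels are equivalent, meaning that $K'=cK\circ g+d$ a.e. for some $c\neq0$, $d\in\mathbb R$ and $g\in G$.*

Mixtures of types I, II and IV are, respectively, the mixed linear, cyclic and dilated fractional stable motions of Pipiras and Taqqu. The harmonizable motion is of type III, with $K(t)=\cos\pi t$.

The next three theorems are the main results. The first shows that type V is subject to no dynamical restriction.

**Theorem 3 (every free action occurs).** *Let $H<H_*$. Every system on which $G$ acts freely is the canonical system of a process in $\mathcal X$. In fact, the minimal representations are residual in the complete metric space $\mathcal Z$ of equivariant maps, with distance $\|f_1-f_1'\|^q$.*

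*In particular, every nonsingular flow without periodic points, with any sign cocycle and any 1-semi-additive functional, generates a minimal self-similar mixed moving average.*

For the critical case, consider Radon measures $\mu$ on $\mathbb R$ with $0\in\operatorname{supp}\mu$, taken up to positive multiples. Write $\mu_x=\mu(x+\cdot)$. A probability law $P$ on such measures is a *fractal distribution* (Hochman [7], in the formulation of [9]) if it has two properties:

- It is invariant under $\mu\mapsto\mu(a\,\cdot)$ for all $a>0$.
- It is *quasi-Palm*: a Borel set $A$ has $P(A)=1$ if and only if, for $P$-a.e. $\mu$, we have $\mu_x\in A$ for $\mu$-a.e. $x$.

**Theorem 4 (the case $\alpha=H=1$).** *The formula*
$$X_P(t)=\int\!\!\int_0^1\frac{\mu(-u,\,t-u]}{\mu(-u,\,1-u]}\,M(d\mu,du),\qquad 0\le t\le1,$$
*with control measure $P(d\mu)\,du$, defines a bijection from the fractal distributions on $\mathbb R$ onto the laws in $\mathcal X$ with $\|X(1)\|=1$.*

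A law in $\mathcal X$ is determined by its restriction to $[0,1]$. Lévy motion corresponds to $\mu=\delta_0$, and $tX(1)$ to Lebesgue measure. The map $P\mapsto N_{X_P}$ is affine. So indecomposable processes correspond to extreme fractal distributions, which are the ergodic ones [7, 9].

The classical limit theorems for linear processes with heavy-tailed innovations produce processes of type I [1, 10]. In fact every process in $\mathcal X$ arises in this way, along the full sequence.

**Theorem 5 (linear processes are universal).** *For every $X\in\mathcal X$ there is a real sequence $(c_j)_{j\ge0}\in\ell^\alpha$ with the following property. Let $(\xi_j)$ be i.i.d. and symmetric, with $Ee^{iu\xi_0}=1-|u|^\alpha+o(|u|^\alpha)$ as $u\to0$, and let $Y_i=\sum_{j\ge0}c_j\xi_{i-j}$. Then*
$$A_n^{-1}\sum_{i=1}^{\lfloor nt\rfloor}Y_i\ \longrightarrow\ X(t),\qquad t\ge0,$$
*in finite-dimensional distributions. Here $A_n=n^H$ if $H<H_*$, and $A_n=n^H(\log_2n)^{-1/(2\alpha)}$ if $H=H_*$.*

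Section 8 answers the questions left open in [18].

## 2. The canonical system

Let $\mathcal V=L^\alpha_{\rm loc}(\mathbb R)/\text{constants}$. This is a Polish vector space on which $G$ acts continuously by $*$. Let $\mathcal V_0$ be the set of nonzero $F$ for which $\iint_{[-R,R]^2}|F(t)-F(t')|^\alpha\,dt\,dt'$ grows at most polynomially in $R$. It is an invariant Borel set, and on it
$$\Phi_0(F)=\iint|F(t)-F(t')|^\alpha e^{-t^2-t'^2}dt\,dt'$$
is positive and finite.

A map $\Psi$ is *homogeneous* if $\Psi(rx)=r\Psi(x)$ for all real $r$. The letter $\Phi$ denotes a nonnegative Borel function with $\Phi(rF)=|r|^\alpha\Phi(F)$.

Let $f$ be a representation of $X\in\mathcal X$. Since $\|f_t-f_{t'}\|=|t-t'|^H\|f_1\|$, it has a jointly measurable version. By Fubini's theorem, $t\mapsto f_t(s)$ defines an element $F_s\in\mathcal V_0\cup\{0\}$ for a.e. $s$, independently of the version. We call $F_s$ the *path* at $s$.

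**Lemma 6.** *There are homogeneous Borel maps $\mathrm{ev}_\theta:\mathcal V\to\mathbb R$ and $\mathrm{rec}:\mathbb R^{\mathbb Q}\to\mathcal V$, independent of $f$, such that almost everywhere*
$$f(\theta)(s)=\mathrm{ev}_\theta(F_s),\qquad F_s=\mathrm{rec}\big((f_t(s))_{t\in\mathbb Q}\big).$$
*The integrals $\int\Phi(F_s)\,m(ds)$ depend only on the law of $X$.*

*Proof.* Let $\mathrm{med}_IF$ be the midpoint of the set of medians of $F$ on $I$. For every real $y$,
$$|\mathrm{med}_IF-y|^\alpha\le\frac2{|I|}\int_I|F-y|^\alpha .$$
Put $\mathrm{ev}_\theta(F)=\lim_n\sum c_j\,\mathrm{med}_{[t_j,t_j+2^{-n}]}F$. Let $\mathrm{rec}(y)$ be the limit in $\mathcal V$ of the step functions $t\mapsto y_{2^{-n}\lfloor2^nt\rfloor}$. Both maps are set to $0$ where the limit does not exist. In both cases the $\alpha$-th power of the error at stage $n$ has integral $O(2^{-n\alpha H})$, locally in $t$ in the second case. This gives a.e. convergence.

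The image $\nu$ of $m\otimes|r|^{-1-\alpha}dr$ under $(s,r)\mapsto(rf_t(s))_{t\in\mathbb Q}$, restricted to $\mathbb R^{\mathbb Q}\setminus\{0\}$, is a fixed multiple of the Lévy measure of $(X(t))_{t\in\mathbb Q}$. It therefore depends only on the law. Finally, $\int\Phi(F_s)\,dm=\frac\alpha2\,\nu(\Phi\circ\mathrm{rec}>1)$. ∎

Choose a Borel set $\mathbb S\subset\mathcal V_0$ meeting each line $\mathbb R^\times F$ exactly once [12, Thm. 12.16]. Write $F=r(F)\pi(F)$ with $\pi(F)\in\mathbb S$. The relation
$$s*g=w(s,g)\cdot(sg),\qquad sg\in\mathbb S,$$
defines a Borel action and a cocycle. Put
$$m_X(A)=\int_{\{F_s\ne0\}}|r(F_s)|^\alpha1_A(\pi F_s)\,m(ds).$$
Then $\int\Phi\,dm_X=\int\Phi(F_s)\,dm$, and $m_X$ depends only on the law of $X$. The map $\theta\mapsto a^{-H}f(g\theta)$ also represents $X$, and it has paths $F_s*g$. Hence $m=m_X$ satisfies
$$\int\Phi(s*g)\,dm=\int\Phi(s)\,dm\quad\text{for all }\Phi,g,\qquad \int\Phi_0\,dm<\infty.\tag{3}$$
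The first condition says that $(\mathbb S,m_X,w)$ is a system. This is the canonical system.

A property of paths that is unaffected by scalar multiples holds $m_X$-a.e. if and only if it holds for a.e. nonzero $F_s$. So Lemma 6 shows that $\theta\mapsto\mathrm{ev}_\theta$ is an equivariant representation on $\mathbb S$ whose path at $s$ is $s$. In particular it is minimal. If $f$ is any minimal equivariant representation, then $s\mapsto\pi(F_s)$ is a.e. injective and $F_s*g=w(s,g)F_{sg}$ a.e. So this map, with the weight $r(F_s)$, is an isomorphism onto the canonical system.

**Lemma 7.** *The map $X\mapsto m_X$ is a bijection from the laws in $\mathcal X$ onto the measures satisfying (3). It takes independent sums to sums.*

*Proof.* Only surjectivity remains. Let $m$ satisfy (3), and choose jointly measurable representatives $s(t)$. The function $d(t,t')=\int|s(t)-s(t')|^\alpha dm$ is locally integrable. By (3), $d(gt,gt')=a^{\alpha H}d(t,t')$ a.e., for each $g$. Hence $d(t,t')=c|t-t'|^{\alpha H}$ a.e.

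Passing through a typical intermediate point gives $d(t,t')\lesssim|t-t'|^{\alpha H}$ for all $t,t'$ in a conull set. For $t_0$ in this set, $t\mapsto s(t)-s(t_0)$ therefore extends to a continuous map $\mathbb R\to L^\alpha(m)$. This defines a linear map $f$ on $\Theta$ whose path at $s$ is $s$. By (3), $\|f(g\theta)\|=a^H\|f(\theta)\|$ for almost all positions of the atoms of $\theta$. By continuity it holds for all positions. ∎

**Lemma 8.** *(a) Suppose a representation on $(Z\times\mathbb R,\sigma\otimes du)$ satisfies $f(\theta+b)(z,u)=f(\theta)(z,u+b)$ a.e., for all $\theta$ and $b$. Then $f(\theta)(z,u)=K_z(\theta+u)$ a.e., for a measurable kernel $K$.*

*(b) The canonical system of a self-similar mixed moving average is a moving-average system.*

*Proof.* (a) We have $F_{(z,u)}(b+\cdot)=F_{(z,u+b)}$ for a.e. $(z,u,b)$. Fix a typical $u_0$ and put $K_z=F_{(z,u_0)}(\cdot-u_0)$. Then $F_{(z,u)}=K_z(u+\cdot)$ a.e. Now apply $\mathrm{ev}_\theta$ and use the a.e. approximate continuity of $K_z$.

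(b) The measure $m_X$ is carried by the invariant set of paths $F$ all of whose increments $F(\cdot+h)-F$ lie in $L^\alpha$. For such $F$, the measure $\Phi_0(F(u+\cdot))\,du$ is finite and has positive density. It has a unique median, which moves with translations and is unaffected by scalar multiples.

Let $Z$ be the set of elements of $\mathbb S$ with median $0$. Replace $\mathbb S$ on this invariant set by $\{z(u+\cdot):z\in Z,\ u\in\mathbb R\}$. Translations now act on $u$ with $w=1$. So $m_X$ is translation invariant, and hence of the form $\sigma\otimes du$. ∎

**Lemma 9.** *In any system, let $C\subset S$ be a Borel set such that $(c,g)\mapsto cg$ is countable-to-one on $C\times G$. There is a $\sigma$-finite measure $m_C$ on $C$ such that, for all Borel $J\ge0$,*
$$\int_S\sum_{cg=s}J(c,g)|w(c,g)|^{-\alpha}\,m(ds)=\int_C\int_GJ(c,g)\,dg\,m_C(dc).\tag{4}$$

*Proof.* By the Lusin–Novikov theorem, the left side defines a $\sigma$-finite measure on $C\times G$. Call its integrand $v(s)$. Replacing $J(c,g)$ by $J(c,gh)$ replaces $v(s)$ by $|w(s,h)|^\alpha v(sh)$, which has the same integral. So the measure is invariant under right translations of $G$. It is therefore a product with right Haar measure. ∎

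## 3. Proof of Theorem 1

Consider the intervals of one length $l$ in (1). At most two of them contribute. If $\alpha>1$, each $\varphi_I$ is $2/l$-Lipschitz. If $\alpha\le1$, the contribution vanishes unless an endpoint or midpoint of such an interval lies between $0$ and $t$, and this has probability at most $2|t|/l$. In both cases the level $l\approx2^n$ has norm
$$\lesssim2^{nH}\min\{1,(|t|2^{-n})^{H_*}\}\,\|k\|\tag{5}$$
in $L^\alpha(m\otimes\mathbb P)$. Since $0<H<H_*$, the series converges in $L^\alpha$ and absolutely a.e.

The substitution $I=gI'$ shows that the integrand is equivariant for the system $(s,\omega)g=(sg,g^{-1}\omega)$, with the same $w$. So $X\in\mathcal X$. If $S=Z\times\mathbb R$ is a moving-average system, use the coordinates $((z,\omega+u),u)$. Lemma 8(a) then shows that $X$ is a mixed moving average.

Conversely, let $f$ be the canonical representation of $X\in\mathcal X$. Put $k=f_{1/2}$ if $\alpha\le1$, and $k=f_{1/2}-\frac12f_1$ if $\alpha>1$. Let $P_l$ denote interpolation from the grid of mesh $l$. It uses the value at the left endpoint if $\alpha\le1$, and is linear if $\alpha>1$. Equivariance gives
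$$\sum_{I\in\omega,\ |I|=l}|I|^H\varphi_I(t)\,U_Ik=(P_{l/2}f)_t-(P_lf)_t .$$
So the series in (1) telescopes. As $l\to0$, we have $\|(P_lf)_t-f_t\|\lesssim l^H\to0$. As $l\to\infty$, the difference $(P_lf)_t-(P_lf)_0$ obeys the bound (5), with $\|f_1\|$ in place of $\|k\|$, and tends to $0$. Hence the integrand of (1) equals $f_t(s)$. The assertion about mixed moving averages follows from Lemma 8(b). ∎

## 4. Proof of Theorem 2

**Decomposition.** The restriction of $m_X$ to an invariant set satisfies (3). If $m'\le m_X$ satisfies (3), then $dm'/dm_X$ is invariant. By Lemma 7, $X$ is therefore indecomposable exactly when $m_X$ is ergodic. The analogue for stationary processes is in [25].

The integral $\int\Phi_0\,dm_X$ is a fixed multiple of $\|X(1)\|^\alpha$. The normalized measures $\Phi_0m_X$ are exactly the probabilities on $\mathbb S$ with Radon–Nikodym cocycle $\Phi_0(s*g)/\Phi_0(s)$.

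We use the theorem of Greschonig and Schmidt [5]. For a Borel action of a locally compact second countable group, every probability with a prescribed Borel Radon–Nikodym cocycle is a unique mixture of ergodic probabilities with that cocycle. Together with Lemma 7, this proves (a).

**Stabilizers.** Let $m=m_X$ be ergodic. The stabilizer of $s\in\mathbb S$ is $\Gamma_s$. Proportionality is a closed relation on $\mathcal V\setminus\{0\}$. Hence $\Gamma_s$ is closed, and $\{s:\Gamma_s\cap Q\ne\emptyset\}$ is Borel for each compact $Q$. So $\Gamma_s$ depends on $s$ in a Borel way.

Up to conjugacy, a closed subgroup $\Gamma$ of $G$ is one of the following:

- a group containing all translations;
- the group generated by $(1,1)$;
- the group of all $(0,a)$, or the group generated by some $(0,\lambda)$ with $\lambda>1$;
- the trivial group.

Indeed, if the translations in $\Gamma$ form a lattice, then $\Gamma$ normalizes that lattice, so it consists of translations. If $\Gamma$ contains no nontrivial translation, it is abelian, so its elements have a common fixed point. By ergodicity, one case holds a.e., and $\lambda$ is a.e. constant.

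Suppose that $\Gamma_s$ contains all translations. Then (3) gives $|w(s,(b,1))|=1$ a.e. Since $b\mapsto w(s,(b,1))$ is a measurable homomorphism, it equals $1$. Thus $s(b+\cdot)-s$ is constant for all $b$, and $s$ is linear. Now (3) forces $H=1$. This is type 0.

In the other cases with nontrivial stabilizer, move each $s$ by a Borel choice of translation or dilation so that its stabilizer is exactly the listed group $\Gamma$. Two points lie in one $G$-orbit if and only if the moved points lie in one orbit of the normalizer of $\Gamma$ modulo $\Gamma$. This quotient is a circle or is trivial. The orbits of a Borel action of a compact group are separated by countably many invariant Borel sets. So the ergodic measure $m$ is carried by one orbit.

If the stabilizers are trivial, then either $X$ is of type V or $m$ is again carried by one orbit.

**Single orbits.** Let $m$ be carried by the orbit of $K\in\mathbb S$, where $\Gamma_K$ is a listed group.

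Suppose first that $\Gamma_K$ is discrete, and apply (4) with $C=\{K\}$. For $\gamma=(b,a)\in\Gamma_K$, replacing $J(g)$ by $J(\gamma g)$ multiplies the left side by $|w(K,\gamma)|^\alpha$ and the right side by $a^{-1}$. Hence
$$K*\gamma=\pm a^{-1/\alpha}K\quad\text{in }\mathcal V.\tag{6}$$
These are the functional equations in II and III. The set $D$ is a fundamental domain for $\Gamma_K\backslash G$. Taking $J(g)=1_D(g)\Phi(K*g)$ in (4) gives $\int\Phi\,dm=c\int_D\Phi(K*g)\,dg$. After absorbing $c$ into $K$, this yields (2).

Suppose next that $\Gamma_K$ is the full dilation group. The orbit is parametrized by the translates of $K$, so (3) gives $\int\Phi\,dm=c\int\Phi(K(b+\cdot))\,db$. Write $K(a\,\cdot)=p(a)K+d(a)$. Invariance under dilations gives $|p(a)|=a^\kappa$, and $p(a)=p(\sqrt a)^2>0$. Composing two dilations shows that $d(a)$ is a multiple of $1-a^\kappa$ if $\kappa\ne0$, and of $\log a$ if $\kappa=0$. This gives the kernels of type I and proves (b).

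**The converse.** By (6), the integral (2) does not depend on the choice of fundamental domain. Since $Dh$ is also a fundamental domain, (2) defines a process in $\mathcal X$. For type I the same conclusion follows from a change of variables. In each case $m_X$ is carried by the orbit of $K$, so it is ergodic.

If two such measures live on the same orbit, their sum is ergodic, so they are proportional. Measures on different orbits are mutually singular. This proves (c). ∎

## 5. Proof of Theorem 3

The scheme is that of a Baire category proof of a generator theorem. We perturb a given equivariant map by adding sparse, narrow copies of a shape that its own paths never take. The copies can be recognized from the perturbed path, and their amplitudes encode a prescribed function on $S$.

For a representation $f$, let $\mathcal A(f)$ be the closure in $L^\alpha$ of the functions $\Psi(f(\theta_1),\dots,f(\theta_d))$, where $d\ge1$ and $\Psi:\mathbb R^d\to\mathbb R$ is continuous and homogeneous. For such $\Psi$ and each $\tau>0$ there is $M_\tau$ with
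$$|\Psi(x)-\Psi(y)|\le\tau|x|+M_\tau|x-y|.\tag{7}$$
So composition with $\Psi$ is uniformly continuous on bounded subsets of $L^\alpha$.

The set $\mathcal A(f)$ is a closed subspace, and it is stable under continuous homogeneous functions of finitely many of its elements. If $f$ is equivariant, it is also stable under every $U_g$.

**Lemma 10.** *$\mathcal A(f)$ consists of the functions in $L^\alpha$ of the form $\Psi_0(F_s)$, with $\Psi_0$ Borel and homogeneous. If $\mathcal A(f)=L^\alpha(m)$ and $S$ is standard, then $f$ is minimal.*

*Proof.* Elements of $\mathcal A(f)$ have this form, by Lemma 6 and passage to a.e. convergent subsequences.

Conversely, enumerate $\mathbb Q=\{t_i\}$. Choose $\varepsilon_i>0$ so small that $y=(\varepsilon_if_{t_i})_i$ takes values in $\ell^2$ and $|y|\in L^\alpha$. By Lemma 6, $\Psi_0(F_s)=|y|\,\psi(y/|y|)$ for an odd Borel function $\psi$ on the unit sphere.

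The symmetrized image of $|y|^\alpha m$ on the sphere is a finite measure. Approximate $\psi$ in $L^\alpha$ of this measure by bounded continuous functions, and take their odd parts. Then replace $y$ by its first $d$ coordinates and use dominated convergence. This shows that $\Psi_0(F_s)\in\mathcal A(f)$.

For the last assertion, take a strictly positive $v\in L^\alpha$ and a sequence of Borel sets $A_i$ separating points. Then $v$ and all the $v1_{A_i}$ are a.e. homogeneous functions of $(f_t(s))_{t\in\mathbb Q}$. This gives minimality. ∎

Now fix a system with a free action.

### Step 1. A cross-section and a direction in which to zoom

By Kechris's theorem on lacunary sections [11], there are a Borel set $C$ meeting every orbit and a neighbourhood $V$ of the identity such that $cV\cap C=\{c\}$ for all $c\in C$. Since the action is free, it follows that
$$\sup_{c\in C}\#\{h\in Q:ch\in C\}<\infty\qquad\text{for every compact }Q\subset G.\tag{8}$$
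So Lemma 9 applies. For functions $J$ on $C\times G$ define
$$TJ(s)=\sum_{cg=s}\frac{J(c,g)}{w(c,g)},\qquad R_hJ(c,g)=J(c,gh).$$
The cocycle identity gives $U_hT=TR_h$. If $(c,g)\mapsto cg$ is at most $p$-to-one on the support of $J$, then (4) gives $\|TJ\|^\alpha\le p\|J\|^\alpha$, with equality when $p=1$.

For $\beta\in[0,1]$ and $n\ge0$ put $\gamma_n=(\beta,2^{-n})$. We claim that $\beta$ can be chosen so that the following hold for every compact $Q\subset G$.

1. The multiplicity of $(c,g)\mapsto cg$ on $C\times\gamma_nQ$ is bounded uniformly in $n$.
2. For $m_C$-a.e. $c$ and all large $n$, the set $c\gamma_nQ$ is disjoint from $c'\gamma_nQ$ for every $c'\in C\setminus\{c\}$.
3. For $m$-a.e. $s$ and all large $n$, we have $s\notin C\gamma_nQ$.

If $c\gamma_nQ$ meets $c'\gamma_nQ$, then $c'=ch$, where
$$h=\gamma_n(b,a)\gamma_n^{-1}=\big(\beta(1-a)+2^{-n}b,\ a\big),\qquad (b,a)\in QQ^{-1}.$$
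These $h$ lie in a fixed compact set, so (8) gives property 1.

They also satisfy $|h(\beta)-\beta|\lesssim2^{-n}$. For fixed $c$, only countably many $\beta$ are fixed by a nontrivial $h$ with $ch\in C$. For every other $\beta$, (8) shows that there is no such intersection for large $n$. By Fubini's theorem, property 2 holds for a.e. $\beta$.

If $s=c\gamma_n(b,a)$ with $(b,a)\in Q$, then $s\,(0,2^n)=c\,(\beta+2^{-n}b,a)$. By (8), the point $s\,(0,2^n)$ has boundedly many expressions $ch$ with $h$ in a fixed compact set. Each expression confines $\beta$ to an interval of length $O(2^{-n})$. The Borel–Cantelli lemma and Fubini's theorem give property 3 for a.e. $\beta$.

It suffices to treat countably many $Q$, so the claim follows. Fix such a $\beta$.

### Step 2. Reduction to narrow targets

A *box* is a set
$$B=\{(b,a):(b-\beta)/a\in\Delta,\ a\in A\}$$
such that $(c,g)\mapsto cg$ is injective on $C\times B$. Here $\Delta$ is a half-open dyadic interval, and $A\subset(0,\infty)$ is a compact interval with rational endpoints. Boxes cover $G$, so the sets $CB$ cover $S$. Moreover $T$ maps $L^\alpha(C\times B)$ isometrically onto $L^\alpha(CB)$. Hence countably many functions
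$$v=T(\ell\otimes1_B),\qquad \|\ell\|_{L^\alpha(m_C)}=1,$$
span a dense subspace of $L^\alpha(m)$.

By (7), the set $\{f\in\mathcal Z:\operatorname{dist}(v,\mathcal A(f))<\varepsilon\}$ is open. By Baire's theorem and Lemma 10, it suffices to prove that it is dense, for each such $v$ and each $\varepsilon>0$. Fix $v$, and with it $\ell$, $\Delta$ and $A$.

For a function $j$ on $G$ put
$$j^{(n)}(g)=2^{n/\alpha}j(\gamma_n^{-1}g),\qquad T_nj=T(\ell\otimes j^{(n)}).$$
Then $\|j^{(n)}\|=\|j\|$ and $U_hT_n=T_nR_h$. By property 1,
$$\|T_nj\|\lesssim_Q\|\ell\|\,\|j\|\quad\text{if $j$ is supported in a right translate of }Q,\tag{9}$$
uniformly in $n$ and in the translate.

Let $\chi$ be the indicator of $\{(b,a):0\le b<a,\ a\in A\}$. We claim that for every $f\in\mathcal Z$ and $\delta=2^{-n}\le|\Delta|$,
$$\operatorname{dist}(v,\mathcal A(f))\le2|\Delta|^{1/\alpha}\operatorname{dist}(T_n\chi,\mathcal A(f)).\tag{10}$$
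Put $h_i=(-i\delta,\delta)$. Direct substitution shows that $\delta^{1/\alpha}R_{h_i}\chi^{(n)}$ is the indicator of
$$\{(b,a):i\delta\le(b-\beta)/a<(i+1)\delta,\ a\in A\}.$$
So $v$ is the sum of $|\Delta|/\delta$ functions $\delta^{1/\alpha}U_{h_i}T_n\chi$ with disjoint supports.

The function $\Lambda(x)=\max_i(x_i)_+-\max_i(x_i)_-$ is homogeneous and is 2-Lipschitz for the maximum norm. It equals $\sum x_i$ when at most one coordinate is nonzero. For $y\in\mathcal A(f)$, the function $y'=\Lambda\big((\delta^{1/\alpha}U_{h_i}y)_i\big)$ lies in $\mathcal A(f)$, and
$$\|v-y'\|^\alpha\le2^\alpha\sum_i\delta\,\|U_{h_i}(T_n\chi-y)\|^\alpha=2^\alpha|\Delta|\,\|T_n\chi-y\|^\alpha .$$
This proves (10).

### Step 3. The perturbation

Fix $f\in\mathcal Z$. The functions $K_r(t)=\varphi(2t)+r\varphi(2t-1)$, $r>0$, are supported in $[0,1]$, and their supports have the same convex hull. They therefore have trivial stabilizers and are pairwise inequivalent. Since $m$ is $\sigma$-finite, we can choose $K=K_r$ such that almost no path of $f$ is equivalent to $K$.

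Put $k(\theta)(g)=(K*g)(\theta)$. Then $k(h\theta)=a^HR_hk(\theta)$ for $h=(b,a)$. For $p\in\mathbb Z$, let $j_p$ be the restriction of
$$k_1(b,a)=a^{-H}\big(K(b+a)-K(b)\big)$$
to $2^p\le a<2^{p+1}$. Since $\|K(\cdot+a)-K\|\lesssim\min(1,a^{H_*})$ and $0<H<H_*$, we have $\sum_p\|j_p\|^q<\infty$.

With $Q_0=[0,1]\times[1,2]$, the support of $j_p$ lies in the union of the two right translates $Q_0(0,2^p)$ and $Q_0(-2^p,2^p)$. So (9) gives $\|T_nj_p\|\lesssim\|j_p\|$ uniformly in $n$ and $p$. The same bound holds with absolute values inside the sum that defines $T$. Every $k(\theta)$ is a finite combination of right translates of $k_1$. We conclude:

- The maps $e_n(\theta)=T_nk(\theta)$ form a bounded sequence in $\mathcal Z$.
- For each $\theta$ there are compactly supported $k'$ for which $\|k(\theta)-k'\|$ and $\sup_n\|T_n(k(\theta)-k')\|$ are arbitrarily small.

### Step 4. Recognizing the perturbation

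We show that for each fixed $0<\eta\le1$,
$$\operatorname{dist}\big(T_n\chi,\ \mathcal A(f+\eta e_n)\big)\to0\qquad(n\to\infty).\tag{11}$$
Since $(e_n)$ is bounded and $\eta$ can be arbitrarily small, (10) and (11) give the required density.

The map $f\oplus k$, on the disjoint union $S\sqcup G$, represents a process in $\mathcal X$. Its path at $g\in G$ is $K*g$. Define $\Psi_0(r\,K*g)=r\chi(g)$, and $\Psi_0=0$ on all other elements of $\mathcal V$. This is a well-defined homogeneous Borel function, and it vanishes on almost every path of $f$.

Let $\varepsilon>0$. Lemma 10 gives $\boldsymbol\theta=(\theta_1,\dots,\theta_d)$ and a continuous homogeneous $\Psi$ with
$$\|\Psi(f(\boldsymbol\theta))\|^\alpha+\|\Psi(k(\boldsymbol\theta))-\chi\|^\alpha<\varepsilon.\tag{12}$$
By Step 3 and (7), we can choose a compactly supported vector $\mathbf k'$ such that (12) still holds with $\mathbf k'$ in place of $k(\boldsymbol\theta)$, and
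$$\sup_n\big\|\Psi\big((f+\eta e_n)(\boldsymbol\theta)\big)-\Psi\big(f(\boldsymbol\theta)+\eta T_n\mathbf k'\big)\big\|^\alpha<\varepsilon .$$
Let $Q$ be a compact set containing the supports of $\mathbf k'$ and $\chi$.

Let $\mathbf f_n$ be $f(\boldsymbol\theta)$ multiplied by the indicator of $S\setminus C\gamma_nQ$. By property 3, $\mathbf f_n\to f(\boldsymbol\theta)$ in $L^\alpha$.

Define $T_n'$ like $T_n$, but with $\ell$ restricted to those $c$ for which $c\gamma_nQ$ meets no other $c'\gamma_nQ$. By property 2 and (9), both $(T_n-T_n')\mathbf k'$ and $(T_n-T_n')\chi$ tend to $0$.

On functions supported in $Q$, the sum defining $T_n'$ has at most one nonzero term. So on these functions $T_n'$ is a contraction and commutes with $\Psi$. Its images are supported where $\mathbf f_n=0$. Therefore
$$\Psi(\mathbf f_n+\eta T_n'\mathbf k')-\eta T_n'\chi=\Psi(\mathbf f_n)+\eta T_n'\big(\Psi(\mathbf k')-\chi\big).$$
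The two terms on the right have disjoint supports, so by (12) the $\alpha$-th power of the norm is less than $\varepsilon$. Using (7) once more,
$$\limsup_n\big\|\Psi\big((f+\eta e_n)(\boldsymbol\theta)\big)-\eta T_n\chi\big\|^\alpha\le4\varepsilon .$$
Since $\varepsilon$ is arbitrary, (11) follows.

Thus the minimal representations are residual in $\mathcal Z$. The statement about flows follows by applying this to a moving-average system and using Lemma 8(a). ∎

## 6. Proof of Theorem 4

Here $\alpha=H=1$. For $I=(b,b+a]$ with $\mu(I)>0$, let $\mu^I$ be the probability on $(0,1]$ given by $\mu^I(A)=\mu(b+aA)/\mu(I)$. Let $F_\mu$ be the right-continuous distribution function of $\mu$ that vanishes at $0$.

Let $P$ be a fractal distribution. Take $\mu\sim P$ and an independent uniform variable $U$ on $(0,1)$, and put $\nu=\mu^{(-U,1-U]}$. For $\theta$ supported in $[0,1]$, the exponent of $X_P$ is $N(\theta)=E|F_\nu(\theta)|$.

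**Step 1. The conditional law of $U$ given $\nu$ is $\nu$.** The averaging argument is in the spirit of Mörters and Preiss [13]. For bounded Borel $h$, put
$$\tilde h(\nu,y)=h(\nu,y)-\int h(\nu,y')\,\nu(dy'),\qquad \vartheta(\mu)=\int_0^1\tilde h(\mu^{(-u,1-u]},u)\,du .$$
We must show that $E_P\vartheta=0$.

For any Radon measure $\mu$ and any $\zeta\in C_c(\mathbb R)$, the substitution $b=x-au$ gives
$$\int\zeta(x)\,\vartheta\big(\mu(x+a\,\cdot)\big)\,\mu(dx)=\frac1a\int db\int_{(b,b+a]}\zeta(x)\,\tilde h\Big(\mu^{(b,b+a]},\frac{x-b}a\Big)\mu(dx).$$
The inner integral vanishes if $\zeta(x)$ is replaced by $\zeta(b)$. By uniform continuity of $\zeta$, the whole expression therefore tends to $0$ as $a\to0$.

By Birkhoff's theorem, the limit
$$\bar\vartheta(\mu)=\lim_{L\to\infty}\frac1L\int_0^L\vartheta\big(\mu(e^{-t}\,\cdot)\big)\,dt$$
exists $P$-a.e., and $E_P\bar\vartheta=E_P\vartheta$. By the quasi-Palm property, for $P$-a.e. $\mu$ it exists at $\mu_x$ for $\mu$-a.e. $x$. Bounded convergence gives $\int\zeta(x)\bar\vartheta(\mu_x)\,\mu(dx)=0$ for every $\zeta$. Hence $\bar\vartheta(\mu_x)=0$ for $\mu$-a.e. $x$. The other direction of the quasi-Palm property gives $\bar\vartheta=0$ $P$-a.e.

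**Step 2. $X_P$ extends to a process in $\mathcal X$.** Let $g=(b,a)$ with $I=(b,b+a]\subset(0,1]$, and let $\theta$ be supported in $[0,1]$. By Step 1,
$$N(g\theta)=E\big[\nu(I)\,|F_{\nu^I}(\theta)|\big]=E\big[1_{U\in I}\,|F_{\nu^I}(\theta)|\big].$$
Given $U\in I$, the variable $U'=(U-b)/a$ is uniform and $\nu^I=\mu^{(-aU',\,a-aU']}$. By scale invariance this has the law of $\nu$. Hence $N(g\theta)=aN(\theta)$.

It follows that the definition $N(\theta):=a^{-1}N(g\theta)$, where $g$ moves $\theta$ into $[0,1]$, is consistent on all of $\Theta$. Any finite set of times can be moved into $[0,1]$, so $N$ is the exponent of a process in $\mathcal X$. Clearly $\|X_P(1)\|=1$.

**Step 3. Injectivity.** Since $F_\nu(1)=1$, uniqueness of the Lévy measure shows that the law of $X_P$ determines the law of $\nu$. By Step 1 it determines the law of $(\nu,U)$. Conditioning on $1/3<U<2/3$ gives the law of the restriction of $\mu$ to $[-1/3,1/3]$, up to multiples. By scale invariance this determines $P$.

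**Step 4. Surjectivity.** Let $X\in\mathcal X$ have $\|X(1)\|=1$, and let $f$ represent it. For $t<t'<t''$,
$$\|f_{t''}-f_t\|=\|f_{t''}-f_{t'}\|+\|f_{t'}-f_t\|.$$
Equality in the $L^1$ triangle inequality forces $f_{t'}$ to lie between $f_t$ and $f_{t''}$ a.e. So almost every path is monotone, and has the form $\pm F_\mu$ for a Radon measure $\mu$.

Write $\langle\cdot\rangle$ for the integral with respect to $m_X$ of a positively 1-homogeneous function of $\mu$. By (3), it is invariant under $\mu\mapsto a^{-1}\mu(b+a\,\cdot)$. The formula for $\mathrm{ev}_\theta$ gives $N_X(\theta)=\langle|F_\mu(\theta)|\rangle$, and in particular $\langle\mu(0,1]\rangle=1$.

By translation invariance there is a probability $P$, the Palm distribution, such that
$$\Big\langle\int h(\mu_x,x)\,\mu(dx)\Big\rangle=E_P\int h(\mu,x)\,dx\tag{13}$$
for all $h\ge0$ that are unchanged when $\mu$ is multiplied by a constant. Applying dilation invariance to (13) with $h(\mu,x)=h_0(\mu)1_{(0,1]}(x)$ shows that $P$ is scale invariant.

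For a Borel set $A$, let $A'$ be the set of nonzero $\mu$ such that $\mu_x\in A$ for $\mu$-a.e. $x$. By (13), $P(A)=1$ if and only if $m_X$-a.e. $\mu$ lies in $A'$. The set $A'$ is translation invariant, so $(A')'=A'$. Hence $P(A)=1$ if and only if $P(A')=1$. Thus $P$ is a fractal distribution.

Finally, take $h(\mu,u)=1_{(0,1)}(u)\,|F_{\mu^{(-u,1-u]}}(\theta)|$ in (13), with $\theta$ supported in $[0,1]$. Since $\langle\mu\{1\}\rangle=0$, the left side is $N_X(\theta)$. The right side is $N_{X_P}(\theta)$. ∎

## 7. Proof of Theorem 5

We build the coefficients from widely separated finite blocks, a device related to Bickel and Bühlmann's description of the closure of linear processes [2].

For $K:\mathbb Z\to\mathbb R$ and $\theta$ supported on integers, put $D_K(\theta)=\sum_{u\in\mathbb Z}|K(\theta+u)|^\alpha$. For general $\theta$, let $\theta_n$ be its image under $t\mapsto\lfloor nt\rfloor$. We will construct a bounded $K$, vanishing on the negative integers, such that
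$$D_K(\delta_1-\delta_0)<\infty,\qquad A_n^{-\alpha}D_K(\theta_n)\to N_X(\theta)\quad\text{for all }\theta\in\Theta.\tag{14}$$

This suffices. Put $c_j=K(j)-K(j-1)$. Then $(c_j)\in\ell^\alpha$, so the series for $Y_i$ converges, and
$$\sum_{i=1}^NY_i=\sum_u\big(K(N+u)-K(u)\big)\xi_{-u}.$$
A linear combination of the normalized partial sums therefore has the form $\sum_uA_n^{-1}K(\theta_n+u)\xi_{-u}$. Its coefficients tend to $0$ uniformly, because $K$ is bounded. By (14), its characteristic function at $1$ tends to $e^{-N_X(\theta)}$.

In what follows, implied constants may depend on $X$ and $\theta$.

**Step 1. Random blocks.** For $i\ge2$ let $l=2^i$ and $L=2^{i^2}$. Define
$$\tilde X(t)=\begin{cases}X(t),&0\le t\le L,\\ X(L)-X(t-L),&L\le t\le2L,\\0,&\text{otherwise.}\end{cases}$$
Let $B_i$ be the interpolation of $\tilde X$ from $l\mathbb Z$, as in §3. Put
$$D_i(\theta)=\frac1{2L}\sum_{u\in\mathbb Z}\|B_i(\theta+u)\|^\alpha .$$
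We claim that
$$D_i(\theta_n)\lesssim n^{\alpha H}\min\big\{1,\ (n/l)^{\alpha(H_*-H)},\ (L/n)^{\alpha H}\big\},\tag{15}$$
$$n^{-\alpha H}D_i(\theta_n)\to N_X(\theta)\qquad\text{as }l/n\to0\text{ and }n/L\to0.\tag{16}$$

The sum defining $D_i(\theta_n)$ has $O(L)$ nonzero terms. There are three cases.

- If $n\ge l$, each norm is $O(\min(n,L)^H)$.
- If $n<l$ and $\alpha>1$, each norm is $O(nl^{H-1})$.
- If $n<l$ and $\alpha\le1$, only $O(Ln/l)$ terms are nonzero, and each norm is $O(l^H)$.

This proves (15).

For (16), note that $\theta_n+u$ lies within $[0,L]$ or within $[L,2L]$ for $2L-O(n)$ values of $u$. For these $u$, the variable $B_i(\theta_n+u)$ is within $O(l^H)$ in norm of a copy of $\pm X(n\theta)$. There are $O(n)$ other nonzero terms, each of size $O(n^{\alpha H})$. This gives (16).

**Step 2. Weights.** Put $p_i=1/(i\log i\,\log2)$ if $H<H_*$, and $p_i=i^{-2}$ if $H=H_*$. Let $x=\log_2n$ and $W=A_n^\alpha n^{-\alpha H}$. Thus $W=1$ in the first case and $W=x^{-1/2}$ in the second. Split the sum $n^{-\alpha H}\sum_ip_iD_i(\theta_n)$ into four ranges.

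- The indices $\sqrt x+1\le i\le x-\log x$ have total weight $(1+o(1))W$, and (16) holds uniformly for them.
- The indices $i>x-\log x$ contribute $O(1/x)$ in both cases, by (15).
- At most two indices satisfy $|i-\sqrt x|<1$, and they have weight $o(W)$.
- The indices $i\le\sqrt x-1$ contribute $O(\sqrt x\,2^{-2\alpha H\sqrt x})$, by (15).

Hence
$$A_n^{-\alpha}\sum_ip_iD_i(\theta_n)\to N_X(\theta).\tag{17}$$
Taking $n=1$ in (15) also gives $\sum_ip_iD_i(\delta_1-\delta_0)<\infty$.

**Step 3. One deterministic kernel.** The finite stable vector $(B_i(u))_{0\le u\le2L}$ has a finite spectral measure on a sphere. Approximate it by a finitely supported measure. We obtain finitely many functions $K_{i,j}$, supported in $[0,2L]$, such that
$$\Big|\sum_jD_{K_{i,j}}(\theta)-p_iD_i(\theta)\Big|\le2^{-i}\,d\,|\theta|^\alpha$$
for every integer-supported $\theta$ with $d$ atoms and total variation $|\theta|$. Replacing a function by $r$ copies of $r^{-1/\alpha}$ times that function does not change the sum. So we may assume $|K_{i,j}|\le1$.

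List all these functions as $K_1,K_2,\dots$. Place translates of them, in this order, on disjoint intervals of positive integers. Leave a gap $g_j\ge2$ before the $j$-th interval, with $g_j$ increasing and
$$\sum_{j'\le j}\sum_u|K_{j'}(u)|^\alpha\le\log g_j .$$
Let $K$ be the sum of the translates. Then $|K|\le1$, and $D_K(\delta_1-\delta_0)=\sum_jD_{K_j}(\delta_1-\delta_0)<\infty$.

If $g_j$ exceeds the diameter of the support of $\theta_n$, then a translate of $\theta_n$ that meets the $j$-th interval meets no other. The remaining blocks have total $\ell^\alpha$ mass $O(\log n)$, by the choice of the gaps. Therefore
$$D_K(\theta_n)=\sum_jD_{K_j}(\theta_n)+O(\log n)=\sum_ip_iD_i(\theta_n)+O(\log n).$$
Together with (17), this proves (14). ∎

## 8. The questions of Pipiras and Taqqu

We finish by answering the questions left open in [18].

**Minimal representations for $\alpha\le1$.** By Lemma 8, every self-similar mixed moving average has a minimal mixed moving average representation, for all $\alpha\in(0,2)$. The lack of this fact was the reason for the restriction $\alpha>1$ in [17, 18].

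**A canonical form for cyclic motions.** In [18, Def. 2.1], a mixed moving average is cyclic when almost every $\Gamma_{K_z}$ contains elements with $a\ne1$, but none with $a\ne1$ arbitrarily close to $1$. By Theorem 2, the cyclic motions are exactly the mixtures of processes of type II.

**Uniqueness.** The representation of a periodic motion in [18] is a mixture, with respect to $\sigma(dz)$, of processes $X_z$ whose paths are all equivalent to one kernel $K(z,\cdot)$. Each nonzero $X_z$ is therefore indecomposable. By Theorem 2(a) and (c), two periodic motions have the same law if and only if their measures $\|X_z(1)\|^\alpha\sigma(dz)$ have the same image under the map sending $z$ to the equivalence class of $K(z,\cdot)$.

**Existence for $1\le H<1/\alpha$.** Cyclic motions exist throughout this range. Take
$$K=\sum_{n\in\mathbb Z}2^{n\kappa}\,1_{[2^n,2^{n+1})}.$$
Its stabilizer must preserve the set of jumps, so it is generated by $(0,2)$. Also $K(2t)=2^\kappa K(t)$. The integral (2) for $\theta=\delta_1-\delta_0$ is finite over bounded $b$ because $\alpha\kappa>-1$. The rest of it is $O(\sum_{n\ge0}2^{n\alpha\kappa})$, which is finite because $\kappa<0$.

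**The endpoint $H=H_*$.** For $\alpha>1$ there is no nonzero mixed moving average in $\mathcal X$, since a linear path does not have increments in $L^\alpha$. For $\alpha<1$ there is only Lévy motion [21].

For $\alpha=1$ there is also only Lévy motion. By §6, the kernels $K_z$ are monotone. Their total variations $v_z=\int|K_z(u+1)-K_z(u)|\,du$ are $\sigma$-integrable. As $n\to\infty$, the measure with distribution function $\pm K_z(n\,\cdot)$ converges weakly to $v_z\delta_0$. By self-similarity and dominated convergence,
$$N_X(\theta)=\iint\big|K_z\big(n(\theta+u)\big)\big|\,du\,\sigma(dz)\ \longrightarrow\ \int v_z\,\sigma(dz)\cdot\int\big|1_{(0,\infty)}(\theta+u)\big|\,du .$$
The limit is the exponent of a Lévy motion.
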